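# The edges of the transmission band in the Continuous Random Dimer model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the width of the band of high transmission around each resonant energy of the Continuous Random Dimer model. For almost every realization, the transmission coefficient of $L$ sites first falls to a prescribed level at a distance from the resonance asymptotic to an explicit constant times $(L\ln L)^{-1/2}$. After rescaling, the two edges of the band converge to independent Gumbel variables, with all constants in closed form. The band is narrower than the window of order $L^{-1/2}$ set by the localization length, on which we show that the line shape is self-averaging. It is wider than the band common to all realizations, which is of order $L^{-1}$. The results are rigorous and hold for every dimer concentration.

## I. Introduction

A one-dimensional lattice whose impurities come in pairs can be transparent at special energies [1]. The Continuous Random Dimer model (CRDM) [2] has infinitely many such resonances $E_r$. Sánchez, Domínguez-Adame, Berman and Izrailev [3] asked why each of them is surrounded by a whole band of good transmission. For two dimers separated by $n$ host sites they found a transmission coefficient $1-f(n)(E-E_r)^2$ with $f$ bounded. From this they argued that the band keeps a finite width for every realization, length and concentration.

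Work on this model and its tight-binding relatives has shown that the band must shrink as the length $L$ grows. The Lyapunov exponent vanishes only quadratically at $E_r$ [4,5,7], and states away from the resonances are localized [6]. Jitomirskaya, Schulz-Baldes and Stolz [7] proved that transfer matrices are bounded with high probability, uniformly for $|E-E_r|\le L^{-1/2-\delta}$, for any $\delta>0$. This is the closest earlier result that we know. The transport exponents [7,8] and the level statistics at $E_r$ [9] are also known. At weak disorder, the transfer matrix has a diffusion limit, both at one energy [10] and over a bounded number of level spacings [11,12].

These results fix the exponent $1/2$ but do not locate the edge of the band. The edge is the first deep dip among nearly $\sqrt L$ oscillations of the transmission coefficient, so it depends on rare events. We find its position and its limiting distribution. The linear analogue is the maximum of a random trigonometric polynomial [13], but a dip of finite depth involves multiple scattering to all orders. We borrow the Brownian carousel from Refs. [11,14], and the counting of upcrossings in separated blocks from extreme value theory [15].

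Section II presents the model and the results. In Sec. III we couple long lattice segments to a diffusion, simultaneously at all relevant energies. Section IV computes the rate of dips for that diffusion, and Sec. V proves the results. We close with their consequences and limits.

## II. The model and its transmission band

The CRDM is the Schrödinger equation
$$-\psi''(x)+\sum_n\lambda_n\delta(x-n)\psi(x)=E\psi(x),\tag{1}$$
where $\lambda_n$ equals $\lambda>0$ on host sites and $\lambda'>0$, $\lambda'\neq\lambda$, on dimers, which are pairs of adjacent sites. With $q=\sqrt E$ it is equivalent [2] to
$$\psi_{n+1}+\psi_{n-1}=2\Omega_n\psi_n,\qquad \Omega_n=\cos q+\frac{\lambda_n}{2q}\sin q .\tag{2}$$
Let $\Omega$ and $\Omega'$ be the two values of $\Omega_n$. We fix a resonant energy $E_r$, at which $\Omega'=0$ and $|\Omega|<1$. We write $\epsilon=E-E_r$, $\Omega=\cos k$ with $0<k<\pi$, and $k_r=k(E_r)$. A dot denotes $d/dE$ at $E_r$.

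Apart from the smoothness of $\Omega$ and $\Omega'$, we use only
$$0<|\cos k_r|<1,\qquad \dot\Omega\,\dot\Omega'>0 .\tag{3}$$
Both conditions hold automatically. At $E_r$ we have $\sin q\ne0$, so $\Omega=(\lambda-\lambda')\sin q/2q\neq0$. Moreover,
$$\sin q\,\frac{d\Omega}{dq}=-1+\Omega\cos q-\frac{\lambda\sin^2q}{2q^2}<0,$$
and likewise for $\Omega'$.

A realization is an infinite string of independent blocks. Each block is a dimer with probability $c/(2-c)$ and a host site otherwise, so that $c\in(0,1)$ is the fraction of $\lambda'$ sites. The sample of length $L$ consists of the blocks contained in $[1,L]$, embedded in a perfect host lattice. Its transmission coefficient is $\tau_L(E)$, and $\tau_L(E_r)=1$. For a level $\tau_0\in(0,1)$, the edges of the band are
$$w_L^\pm=\inf\{\epsilon>0:\ \tau_L(E_r\pm\epsilon)\le\tau_0\}.$$

There are three things to determine. The first is the size and distribution of $w_L^\pm$. The second is the shape of the transmission peak beyond the edges. The third is how much of the band is shared by *every* realization. Define $u>0$ by $\tau_0=\operatorname{sech}^2u$, and put
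$$\Gamma=\frac{c(2-c)}{2(1-c)}\,\dot\Omega'^{\,2}\cot^2k_r,\qquad \nu=\frac{2\,|(1-c)\dot\Omega+c\,\dot\Omega'|}{\sin k_r},\tag{4}$$
$$h(u)=\frac{\sqrt{\sinh u\,(u\cosh u-\sinh u)}}{2u\sqrt{2\pi}} .\tag{5}$$
The quantity $\Gamma\epsilon^2$ agrees with the leading term of the Lyapunov exponent in Ref. [7].

**Theorem 1.** *(a) For almost every realization,*
$$\lim_{L\to\infty}w_L^\pm\sqrt{\Gamma L\ln L}=u .\tag{6}$$
*(b) The variables*
$$\mathcal G_L^\pm=\frac{u^2}{2\Gamma L\,(w_L^\pm)^2}-\frac12\ln L+\ln\ln L-\ln\frac{\nu\,h(u)}{\sqrt\Gamma}\tag{7}$$
*satisfy $\mathbf P(\mathcal G_L^+<x_+,\ \mathcal G_L^-<x_-)\to\exp(-e^{-x_+}-e^{-x_-})$ for all real $x_\pm$.*

Next, let $d_s$ be the distance from its starting point, at time $s$, of the Brownian motion on the hyperbolic plane whose generator is twice the Laplacian. Put $\langle F\rangle_s=\mathbf E\,F(\operatorname{sech}^2(d_s/2))$. This is the classical fixed-energy law of Ref. [10]. A single sample displays the whole law as the energy is varied.

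**Theorem 2.** *For almost every realization, every continuous $F$ on $[0,1]$ and all $x_1<x_2$,*
$$\int_{x_1}^{x_2}F\Big(\tau_L\big(E_r+x/\sqrt{\Gamma L}\big)\Big)dx\longrightarrow\int_{x_1}^{x_2}\langle F\rangle_{x^2}\,dx .\tag{8}$$

Finally, let $\beta=2|\dot\Omega'\cot k_r|$. Let $w_*(n)$ be the smallest value of $w^+$ (or of $w^-$) over all arrangements of $n$ dimers on at most $2n/c$ sites.

**Proposition 3.** *As $n\to\infty$, all limit points of $n\,w_*(n)$ lie in $[u/\beta,\,2u/\beta]$. If $k_r/\pi$ is irrational, the limit is $u/\beta$.*

A lower bound of order $1/n$ is already contained in Proposition 1 of Ref. [7].

## III. Transfer matrices of long lattice segments

We work in the window $|\epsilon|\le x_0L^{-1/2}$, with $x_0$ arbitrary but fixed. We write $|X|$ for the operator norm and $\|X\|_p=(\mathbf E|X|^p)^{1/p}$. An event holds *with overwhelming probability* (w.o.p.) if it fails with probability $O(L^{-A})$ for every $A$. The scales we need are
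$$K=\lfloor L^{1/200}\rfloor,\qquad \Delta=K^8,\qquad\Lambda=K^{10},\qquad \ell=\lfloor L^{1/4}\rfloor .$$
Let $N$ be the largest multiple of $K\ell$ not exceeding $(1-c)L$.

### A. Reduction to independent cells

In the basis of host Bloch waves $(e^{\pm ik},1)^T$, the transfer matrices of Eq. (2) belong to $SU(1,1)$. If $M_L$ is that of the sample, then
$$\tau_L=\operatorname{sech}^2\rho_L,\qquad \rho_L=\ln|M_L|.$$
A host site acts as $R_k=\operatorname{diag}(e^{ik},e^{-ik})$. A $\lambda'$ site acts as $\Omega'+\sqrt{1-\Omega'^2}\,J$, where $J(\epsilon)$ is smooth, $J^2=-1$, and
$$J(0)=\frac{i}{\sin k_r}\begin{pmatrix}1&e^{-ik_r}\cos k_r\\-e^{ik_r}\cos k_r&-1\end{pmatrix}.\tag{9}$$
Up to a sign, a dimer therefore acts as $e^{\chi J}$, with $\chi=-2\arcsin\Omega'=-2\dot\Omega'\epsilon+O(\epsilon^2)$.

Call a *cell* a run of $j\geq0$ dimers together with the host site that ends it. The numbers $j_m$ of successive cells are independent and geometric, with
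$$\bar j=\frac{c}{2(1-c)},\qquad\sigma^2=\operatorname{Var}j=\frac{c(2-c)}{4(1-c)^2}.$$
Put $\xi_m=j_m-\bar j$. The half trace of $R_ke^{\bar j\chi J}$ is $\Omega-\bar j\chi+O(\epsilon^2)$. Hence this matrix equals $SR_\kappa S^{-1}$, with smooth $S=1+O(\epsilon)$ in $SU(1,1)$ and
$$\kappa=k_r-\frac{\dot\Omega+2\bar j\dot\Omega'}{\sin k_r}\,\epsilon+O(\epsilon^2).$$
The transfer matrix of $n$ cells is then
$$\pm SR_{n\kappa}G_n\cdots G_1S^{-1},\qquad G_m=e^{\xi_m\chi J_m},\tag{10}$$
with the nonrandom matrices $J_m=R_{-(m-1)\kappa}S^{-1}JSR_{(m-1)\kappa}$.

Introduce the amplitude and frequency
$$a(\epsilon)=\chi\,\sigma\cot k_r\sqrt{N/2},\qquad\theta(\epsilon)=-2N(\kappa-k_r).$$
The function $\theta$ is monotone, and up to factors $1+O(L^{-1/2})$,
$$a^2=\Gamma L\epsilon^2,\qquad|d\theta/d\epsilon|=\nu L .\tag{11}$$
With $\eta_m=ie^{-i(2m-1)k_r}$ and $t_m=(m-1)/N$,
$$(J_m)_{11}=\frac i{\sin k_r}+O(\epsilon),\qquad(J_m)_{12}=\eta_me^{i\theta t_m}\cot k_r+O(\epsilon).\tag{12}$$
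The $G_m$ are independent. Since $J_m^2=-1$, they obey $\mathbf EG_m=1-\sigma^2\chi^2/2+O(\epsilon^3)$ and $\|G_m-1\|_p=O(\epsilon)$.

We use two elementary estimates.

**Lemma 4.** *Let $(U_b,V_b)$, $b\le n$, be independent pairs of random matrices. For $p\ge2$ put $[X]=\max\{n|\mathbf EX|,\sqrt n\|X\|_p\}$. If $[U_b-1]$ and $[V_b-1]$ are at most $C_0$, then*
$$\|U_b\cdots U_{b'+1}-1\|_p\le C\sqrt{(b-b')/n},$$
$$\|U_n\cdots U_1-V_n\cdots V_1\|_p\le C\max_b[U_b-V_b],$$
*with $C$ depending only on $p$ and $C_0$.*

*Proof.* Suppose $X_b$ depends on the $b$th pair and $\Pi_b$ on the earlier pairs. Separating $\mathbf EX_b$ and applying Burkholder's inequality to the rest gives
$$\Big\|\sum_bX_b\Pi_b\Big\|_p^2\le\frac{C_p}n\sum_b[X_b]^2\|\Pi_b\|_p^2 .\tag{13}$$
Now let $\Pi_b=U_{b-1}\cdots U_1$ and $\Pi'_b=V_{b-1}\cdots V_1$. Apply (13) and Gronwall's inequality to
$$\Pi_{b+1}-1=\sum_{i\le b}(U_i-1)\Pi_i,$$
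$$\Pi_{b+1}-\Pi'_{b+1}=\sum_{i\le b}\big[(U_i-1)(\Pi_i-\Pi'_i)+(U_i-V_i)\Pi_i'\big].$$
Products starting at $b'+1$ are treated in the same way. ∎

**Lemma 5.** *Let $F$ be a random $C^1$ function on an interval $I$ with $L^{-C}\le|I|\le L^C$. Suppose $\|F(x)\|_p\le C_p\eta$ and $\|F'(x)\|_p\le C_pL^C$ for all $x$ and $p$, where $\eta\ge L^{-C}$. Then for each $\delta>0$, w.o.p. $\sup|F|\le\eta L^\delta$.*

*Proof.* We have $\sup|F|^p\le|I|^{-1}\int|F|^p+p\int|F|^{p-1}|F'|$. The expectation of the right side is $O(\eta^pL^{3C})$. Use Markov's inequality with $p$ large. ∎

For the products below, the bound on $F'$ follows from Leibniz's rule, Hölder's inequality and Lemma 4.

We can now pass from sites to cells. Fix $0<\delta\le1/3$. W.o.p., each sample of length $L'$ with $|L'-L|\le L^{1-\delta}$ consists of $N+O(L^{1-\delta})$ cells followed by at most $L^{1/10}$ dimers. By Lemmas 4 and 5, the missing or additional $G_m$ have a product within $L^{-\delta/3}$ of the identity. Thus, w.o.p., for all these $L'$ and all $\epsilon$ in the window,
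$$\big|\rho_{L'}(\epsilon)-\ln|G_N\cdots G_1|\big|\le L^{-\delta/4}.\tag{14}$$

### B. Coupling to a diffusion

Let $B,W_1,W_2$ be independent standard Brownian motions, and put $W=W_1+iW_2$. Consider the Stratonovich equation
$$dM_t=a\begin{pmatrix}i\alpha\,dB&e^{i\theta t}dW\\e^{-i\theta t}d\bar W&-i\alpha\,dB\end{pmatrix}\circ M_t,\qquad M_0=1,\tag{15}$$
which is the limiting equation of Ref. [11] in a rotating frame. For $\alpha=0$ and $a^2=s$, define
$$r^{(s)}(\theta)=\ln|M_1(\theta)|.$$
This process is stationary in $\theta$, because $e^{i\theta_0t}dW$ has the law of $dW$.

Cut the $\theta$ axis into intervals $I_i=[i\Lambda,(i+1)\Lambda]$ with *cores* $I_i^\circ=[i\Lambda,(i+1)\Lambda-\Delta]$. Keep the intervals that meet the window, and let $a_i$ be the value of $a$ at $\theta=i\Lambda$. We regard $\rho_L$ as a function of $\theta$.

**Proposition 6.** *For each $L$, one can construct on one probability space the lattice, a Brownian motion $B$, and continuous random functions $r_i,\tilde r_i$ on $I_i$, such that:*

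*(i) w.o.p., $|\rho_L-r_i|+|r_i-\tilde r_i|\le K^{-1/4}$ on $I_i$ for all $i$;*

*(ii) given $B$, the function $r_i$ has the law of $r^{(s)}$ with $s=a_i^2$;*

*(iii) given $B$, the restrictions of the $\tilde r_i$ to their cores are independent.*

*Proof. The noise.* Divide the $N$ cells into groups of $\ell$. For each group form
$$Z=\frac1{\sigma\sqrt\ell}\sum_m\xi_m\,(1,\sqrt2\,\eta_m)\in\mathbb R\times\mathbb C .$$
By (3), neither $e^{2ik_r}$ nor $e^{4ik_r}$ equals $1$. Hence the covariance of $Z$ is $1+O(1/\ell)$.

We use Yurinskii's coupling [16]. If $Z$ is a sum of independent centered vectors in $\mathbb R^3$ whose third absolute moments add up to $\gamma$, then for each $\delta>0$ there is a centered Gaussian $Z'$ with the same covariance and
$$\mathbf P(|Z-Z'|>3\delta)\le C\gamma\delta^{-3}\big(1+|\ln(\gamma\delta^{-3})|\big).$$
Here $\gamma=O(\ell^{-1/2})$, and we take $\delta=\ell^{-1/8}$. Since fourth moments are bounded, we obtain a standard Gaussian $g$ with $\|Z-g\|_2=O(\ell^{-1/40})$.

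Do this independently for each group. Take the vectors $\sqrt{\ell/N}\,g$ as successive increments of $(B,W)$, and fill in with independent Brownian bridges. Extend $W$ independently to the whole line.

*The products.* Let $\alpha=\sqrt2/\cos k_r$, so that the Itô drift in (15) is $-a^2\tan^2k_r$. Fix $i$, take $a=a_i$ and $\theta\in I_i$, and note that $|a-a(\epsilon)|=O(1/K)$. For $\mathcal T_b=[(b-1)/K,b/K)$, $1\le b\le K$, put
$$V_b=1-\frac{a^2\tan^2k_r}K+a\begin{pmatrix}i\alpha B_b&Y_b\\\bar Y_b&-i\alpha B_b\end{pmatrix},\tag{16}$$
where $B_b=\int_{\mathcal T_b}dB$ and $Y_b=\int_{\mathcal T_b}e^{i\theta t}dW$. Let $U_b$ be the product of the $G_m$ with $t_m\in\mathcal T_b$. Multiplying the means of the $G_m$ gives
$$\mathbf EU_b=\mathbf EV_b+O(K^{-2}).$$
By (13) and Lemma 4,
$$\Big\|U_b-1-\chi\sum_{t_m\in\mathcal T_b}\xi_mJ_m\Big\|_p=O(1/K).$$

Insert (12) in this sum, and compare it with the last term of (16). Freezing $e^{i\theta t}$ within each group costs $O(|\theta|\ell/N)=O(L^{-1/4})$ in both expressions. By Rosenthal's inequality, replacing each $Z$ by its $g$ costs, for $p\geq4$,
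$$O\big(\ell^{-1/40}+(\ell/N)^{1/2-1/p}\big)=O(1/K).$$
Therefore $\|U_b-V_b\|_p=O(1/K)$.

The propagator of (15) over $\mathcal T_b$ satisfies the same two comparisons with $V_b$, by its Itô expansion and Burkholder's inequality. Lemma 4 now shows that both $G_N\cdots G_1$ and $M_1$ are within $O(K^{-1/2})$ of $V_K\cdots V_1$, in every norm $\|\cdot\|_p$.

Lemma 5 makes these estimates uniform in $\theta$, with error $K^{-1/3}$. The derivative bound for $M_1$ comes from
$$\partial_\theta M_1=\frac i2\sigma_3M_1-\frac i2\int_0^1M_1M_t^{-1}\sigma_3M_t\,dt,\qquad\sigma_3=\operatorname{diag}(1,-1).$$
Put $r_i=\ln|M_1|$. Together with (14), this bounds $\rho_L-r_i$.

Multiplying $M_t$ on the left by $R_{-a\alpha B(t)}$ removes the diagonal noise and replaces $dW$ by $e^{-2ia\alpha B(t)}dW$. Given $B$, the latter has the law of $dW$. This proves (ii).

*Independence.* Take a smooth cutoff with values in $[0,1]$, equal to $1$ on $[-\Delta/4,\Delta/4]$ and supported in $(-\Delta/2,\Delta/2)$. Multiply the Fourier transform of $1_{\mathcal T_b}$ by it, and call the resulting function $f_b$. Then $\|f_b-1_{\mathcal T_b}\|_{L^2}=O(K^{-4})$ and $\|tf_b\|_{L^2}=O(1)$.

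Define $\tilde V_b$ by replacing $Y_b$ in (16) with $\tilde Y_b=\int f_be^{i\theta t}dW$, and put $\tilde r_i=\ln^+|\tilde V_K\cdots\tilde V_1|$. Integrands belonging to different cores have disjoint Fourier supports. The corresponding complex Gaussian integrals are thus independent, which proves (iii).

By Lemmas 4 and 5, w.o.p. $|\tilde Y_b-Y_b|\le K^{-3}$, and all products of consecutive $V_b$ have norm at most $K^{1/4}$. Expanding in the differences $\tilde V_b-V_b$ gives
$$|\tilde V_K\cdots\tilde V_1-V_K\cdots V_1|\le K^{1/4}\big[(1+CK^{-11/4})^K-1\big]=O(K^{-3/2}).$$
This completes the proof of (i). ∎

## IV. Dips of the transmission coefficient

In this section $\alpha=0$, $a=\sqrt s$ and $r=r^{(s)}$. A dip is an excursion of $r$ above the level $u$. Its rate turns out to be
$$\mu(s,u)=h(u)\,s^{-1/2}e^{-u^2/2s}.$$

**Proposition 7.** *As $s\to0$, uniformly for $u$ in compact subsets of $(0,\infty)$,*
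$$\mathbf P\big(\max_{[0,T]}r\ge u\big)=(1+o(1))\,T\mu(s,u).\tag{17}$$
*This holds (a) for fixed $T>0$, and (b) for $T\to\infty$ with $T\le e^{u^2/8s}$.*

### A. Two representations

Apply $M_t(\theta)$ to $(e^{i\varphi_0},e^{-i\varphi_0})^T$, and write the first component as $e^{X_t+i\varphi_t}$. Itô's formula gives
$$d(X+i\varphi)=s\,dt+\sqrt s\,e^{i(\theta t-2\varphi)}dW .\tag{18}$$
So $X_t-st$ and $\varphi_t$ are Brownian motions of variance $s$ per unit time.

If $\varphi_*$ is the most expanded initial phase, then $X_t\ge\ln|M_t|+\ln|\cos(\varphi_0-\varphi_*)|$. For each $\eta>0$ there is therefore a finite set of initial phases over which $\max X_t\ge\ln|M_t|-\eta$. In particular, for $R>\eta+s$,
$$\mathbf P\big(\sup_{t\le1}\ln|M_t|\ge R\big)\le C_\eta\,e^{-(R-\eta-s)^2/2s}.\tag{19}$$

The second representation is the carousel. Write $M_t(\theta)=e^{i\theta t\sigma_3/2}M_t(0)Q_t$. Then
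$$\frac{dQ}{dt}=-\frac{i\theta}2M_t(0)^{-1}\sigma_3M_t(0)\,Q,\qquad Q_0=1 .\tag{20}$$
Gronwall's inequality gives
$$|r(\theta)-r(0)|\le\tfrac12|\theta|\sup_t|M_t(0)|^2 .\tag{21}$$

Let $SU(1,1)$ act on the hyperbolic plane, with $o$ the point fixed by all $R_k$. The path $z_t=M_t(0)^{-1}o$ is a hyperbolic Brownian motion, so $2r(0)$ has the law of $d_s$. By (20), the point $Q_to$ turns about $z_t$ with angular speed $\theta$, and
$$2r(\theta)=\operatorname{dist}(Q_1o,z_1).$$
Thus $r(\cdot)$ is a function of the path $z$, invariant under rotations about $o$. The map from $z$, in the uniform topology, to $\cosh2r$, in $C^2$ on compact sets, is continuous.

In the upper half plane with $o=i$ and $z=x+iy$,
$$dy=2\sqrt s\,y\,dB_1,\qquad dx=2\sqrt s\,y\,dB_2,$$
where $B_1,B_2$ are independent Brownian motions. Unit rotation about $z$ moves $i$ with velocity $\pm(i-z)(i-\bar z)/2y$, whose vertical component is $\mp x/y$. Hence, if $z_1=ie^{2u}$,
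$$r'(0)=\pm\frac12\int_0^1\frac{x_t}{y_t}\,dt .\tag{22}$$

For the geodesic path $z_t=ie^{2ut}$, the equation for $e^{-i\theta t\sigma_3/2}M_t$ has constant coefficients. It yields the profile $r_0$ of a uniform Bragg mirror,
$$\sinh r_0(\theta)=u\left|\frac{\sinh\omega}{\omega}\right|,\qquad\omega^2=u^2-\theta^2/4 .\tag{23}$$
This profile has $r_0(0)=u$, $r_0''(0)<0$, and $r_0(\theta)<u$ for $\theta\ne0$.

### B. Short intervals

We condition on $r(0)=u$. By rotation invariance we may use the bridge to $z_1=ie^{2u}$.

Given $y_1=e^{2u}$, we have $y_t=\exp(2ut+2\sqrt s\,\mathsf b_t)$ with $\mathsf b$ a standard Brownian bridge. Given $y$, the variable $x_1$ is centered Gaussian with variance $4sA$, where $A=\int_0^1y^2dt$. Conditioning on $x_1=0$ thus weights the law of $\mathsf b$ by $A^{-1/2}$. It also makes $x$ a Brownian bridge with clock $4s\int_0^ty^2$.

The area element is $y^{-1}dx\,d\ln y$, and the circle of radius $2u$ has length $2\pi\sinh2u$. The density of $r(0)$ is therefore
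$$g_s(u)=\frac{\sinh2u}{2s}\,e^{u-s/2-u^2/2s}\,\mathbf E A^{-1/2},$$
where the expectation is over the unweighted $\mathsf b$. By (22), given $y$ and $x_1=0$, the slope $r'(0)$ is centered Gaussian with variance $sD$, where
$$D=\int_0^1y^2v^2\,dt-\frac1A\Big(\int_0^1y^2v\,dt\Big)^2,\qquad v(t)=\int_t^1\frac{dt'}{y_{t'}} .$$

As $s\to0$,
$$A\to\frac{e^{2u}\sinh2u}{2u},\qquad D\to\frac1{4u^2}\Big(1-\frac{\tanh u}u\Big).$$
Both $1/A$ and $D$ are bounded by $C\exp(C\max|\mathsf b|)$, so dominated convergence applies. It gives
$$g_s(u)\sim\frac{\sqrt{u\sinh u\cosh u}}s\,e^{-u^2/2s},\tag{24}$$
$$g_s(u)\,\mathbf E\big[r'(0)^+\mid r(0)=u\big]\sim\mu(s,u).\tag{25}$$
It also shows that the conditional second moment of $r'(0)$ is $O(s)$, and that $z$ converges uniformly to the geodesic in conditional probability.

Let $n_u$ count the points $\theta\in[0,T]$ with $r(\theta)=u$ and $r'(\theta)>0$. Let $n_u^*$ count those for which, in addition, $r<u$ on $[\theta-T,\theta)$. Clearly $n_u^*\le1$. By Sard's theorem, for almost every $u$ we have almost surely
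$$n_u^*\le1\{\max_{[0,T]}r\ge u\}\le1\{r(0)\ge u\}+n_u .$$
By the area formula and stationarity, for almost every $u$, $\mathbf En_u$ equals $T$ times the left side of (25). The same holds for $\mathbf En_u^*$ with the indicator of $\{r<u\text{ on }[-T,0)\}$ inserted in the conditional expectation.

This indicator does not change the asymptotics. By (23) and the continuity of the carousel, there is $\delta>0$ such that, with conditional probability tending to one, $r$ is concave on $[-\delta,0]$ and below $u$ on $[-T,-\delta]$. On that event, $r'(0)>0$ forces $r<u$ on all of $[-T,0)$. By the Cauchy–Schwarz inequality, the complementary event contributes $o(\sqrt s)$ to the conditional expectation.

Thus $\mathbf En_u^*$ and $\mathbf En_u$ are both asymptotic to $T\mu$. Moreover, (19) and (24) give $\mathbf P(r(0)\ge u)=O(e^{-u^2/2s})=o(\mu)$. This proves part (a) for almost every $u$, with uniform errors. Monotonicity in $u$ extends it to every $u$.

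### C. Long intervals

Let $X,X'$ solve (18) at frequencies $\theta,\theta'$ with $|\theta-\theta'|\ge T_0$. Their covariation is $s\int_0^1\cos\Psi_t\,dt$. Here $\Psi_t=\Psi_0+(\theta-\theta')t+m_t$, and $m$ is a martingale with $d\langle m\rangle\le16s\,dt$. Itô's formula for $e^{i\Psi}$ gives, for $s\le1$,
$$T_0\Big|\int_0^1e^{i\Psi}dt\Big|\le10+\Big|\int_0^1e^{i\Psi}dm\Big| .$$
The last term exceeds $x$ with probability at most $4e^{-x^2/64s}$.

Fix $T_0$ with $T_0/4-10\ge8u$ throughout the range of $u$. Outside an event of probability $4e^{-u^2/s}$, the quadratic variation of $X+X'$ is then at most $5s/2$. The exponential martingale inequality yields
$$\mathbf P(X_1\ge u-2\eta,\ X_1'\ge u-2\eta)\le e^{-(2u-4\eta-2s)^2/5s}+4e^{-u^2/s}.$$
For small fixed $\eta$ and small $s$, this is $O(e^{-3u^2/4s})$.

Let $\mathcal A_j$ be the event that $r$ reaches $u$ on $[jT_0,(j+1)T_0]$. Use (21), and (19) with $R=2u+1$, on a fixed fine grid of frequencies. Outside an event of probability $O(e^{-u^2/s})$, the event $\mathcal A_j$ forces $X_1\ge u-2\eta$ for one of finitely many frequencies and initial phases. Hence
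$$\mathbf P(\mathcal A_j\cap\mathcal A_{j'})=O(e^{-3u^2/4s})\qquad\text{for }|j-j'|\ge2 .\tag{26}$$

For neighbors, part (a) with lengths $T_0$ and $2T_0$ gives
$$\mathbf P(\mathcal A_j\cap\mathcal A_{j+1})=2\mathbf P(\mathcal A_j)-\mathbf P(\mathcal A_j\cup\mathcal A_{j+1})=o(\mu).$$
If $T\le e^{u^2/8s}$, all pair terms together contribute $o(T\mu)$. Bonferroni's inequalities then prove part (b). ∎

## V. Width of the band

### A. Typical realizations

*Proof of Theorem 1.* Choose $\epsilon_\pm>0$ such that
$$y_\pm=\frac{u^2}{2\Gamma L\epsilon_\pm^2}\in\big[\tfrac13\ln L,\ \tfrac23\ln L\big].$$
Consider the intervals $I_i$ that meet the image of $[-\epsilon_-,\epsilon_+]$, and any level $u+O(K^{-1/4})$.

Call $I_i$ *inner* if $u^2/2a_i^2>\ln L$. By Proposition 7(a) and a union bound, the probability that $r_i$ reaches the level on some inner interval is at most $L^{-1/2+o(1)}$.

On the other intervals, Proposition 7(b) applies, because $\Lambda\le L^{1/20}$. There the shift of level changes $\mu$ only by a factor $1+o(1)$. So $r_i$ reaches the level on $I_i$, or on its core, with probability $(1+o(1))p_i$, where
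$$p_i=\Lambda\,\mu(a_i^2,u),\qquad\max_ip_i\to0 .$$
It does so on $I_i\setminus I_i^\circ$ with probability $o(p_i)$.

The rate $\mu$ varies by a factor $1+o(1)$ across each such interval. By (11), the sum of the $p_i$ on either side of the resonance is asymptotic to
$$\nu L\int_0^{\epsilon_\pm}\mu(\Gamma L\epsilon^2,u)\,d\epsilon=\nu h(u)\sqrt{\frac L\Gamma}\int_{y_\pm}^\infty\frac{e^{-y}}{2y}\,dy,$$
and hence to
$$\mathcal N_\pm=\nu h(u)\sqrt{\frac L\Gamma}\,\frac{e^{-y_\pm}}{2y_\pm}.\tag{27}$$
The inner intervals and the two end intervals contribute $o(\mathcal N_++\mathcal N_-)$.

By Markov's inequality, w.o.p. the conditional probability given $B$ that Proposition 6(i) fails is below $L^{-10}$. For such $B$, parts (ii) and (iii) show that the $\tilde r_i$ reach the level on their cores independently, with probabilities $(1+o(1))p_i$.

Put $\mathcal N=\mathcal N_++\mathcal N_-$. We compare $\rho_L$ with $\tilde r_i$ on the cores, and with $r_i$ elsewhere, at the levels $u\pm K^{-1/4}$. This gives, for every $A$,
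$$e^{-(1+o(1))\mathcal N}-o(\mathcal N)\le\mathbf P(w_L^+>\epsilon_+,\ w_L^->\epsilon_-)\le e^{-(1+o(1))\mathcal N}+O(L^{-A}).\tag{28}$$
The same argument applies to one side alone, with $\mathcal N=\mathcal N_\pm$.

For part (b), take
$$y_\pm=x_\pm+\tfrac12\ln L-\ln\ln L+\ln\big(\nu h(u)/\sqrt\Gamma\big).$$
Then $\mathcal N_\pm\to e^{-x_\pm}$, and (28) is the assertion.

For part (a), fix $0<\delta<1/6$. If $y_\pm=(\frac12-\delta)\ln L$, then $\mathcal N_\pm=L^{\delta+o(1)}$, so $\mathbf P(w_L^\pm>\epsilon_\pm)$ is summable in $L$. The Borel–Cantelli lemma gives
$$\limsup w_L^\pm\sqrt{\Gamma L\ln L}\le u/\sqrt{1-2\delta}.$$

For the opposite bound, use a level $u'<u$ and $y_\pm=(\frac12+\delta)\ln L$. By (28), $\rho_L$ reaches $u'$ on $[-\epsilon_-,\epsilon_+]$ with probability at most $L^{-\delta+o(1)}$. This is summable along $L_n=n^m$ for an integer $m>2/\delta$. By (14), almost surely $\rho_L-\rho_{L_n}\to0$ uniformly in the window and in $L_n\le L\le L_{n+1}$. Hence
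$$\liminf w_L^\pm\sqrt{\Gamma L\ln L}\ge u'/\sqrt{1+2\delta}.$$
Letting $\delta\to0$ and $u'\to u$ completes the proof. ∎

*Proof of Theorem 2.* By approximation, it suffices to treat a fixed Lipschitz function $F$ and fixed $x_1,x_2$. Change variables to $\theta$ using (11). By Proposition 6(i), w.o.p. we may replace $\rho_L$ by $\tilde r_i$ and keep only the cores, at a cost $o(1)$.

Given $B$, what remains is a sum of $O(\sqrt L/\Lambda)$ independent terms, each of size $O(\Lambda/\sqrt L)$. By Hoeffding's inequality, w.o.p. it lies within $L^{-1/10}$ of its conditional mean. By Proposition 6(i) and (ii), w.o.p. that mean differs by $o(1)$ from a Riemann sum for the right side of (8). The Borel–Cantelli lemma finishes the proof. ∎

### B. The worst realization

*Proof of Proposition 3.* A host site has norm one. By (9), a dimer has $\ln|e^{\chi J}|=\beta|\epsilon|+O(\epsilon^2)$. Every arrangement therefore obeys
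$$\rho\le n\beta|\epsilon|\,(1+O(\epsilon)),$$
which gives the lower bound.

For the upper bound, take $|\epsilon|=x/n$ and follow a solution with first component $e^{X+i\varphi}$. A host site adds $k$ to $\varphi$ and leaves $X$ unchanged. A dimer changes $\varphi$ by $O(\epsilon)$ and adds
$$\beta|\epsilon|\cos(2\varphi-\varphi_1)+O(\epsilon^2)$$
to $X$, for a constant $\varphi_1$.

By (3), the powers of $e^{2ik_r}$ either form a cyclic group of order at least three or are dense in the circle. Given $\eta>0$, a bounded number of host sites can thus make the cosine at least $\frac12-\eta$. In the dense case they can make it at least $1-\eta$.

Make this adjustment before each run of about $\sqrt n$ dimers, during which $\varphi$ moves by only $o(1)$. The arrangement uses $O(\sqrt n)$ host sites. It has $\rho\ge(\frac12-\eta)\beta x-o(1)$, or $\rho\ge(1-\eta)\beta x-o(1)$ in the dense case. Choose $x$ so that this exceeds $u$, and let $\eta\to0$. ∎

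## VI. Conclusions

We have shown that three different widths are attached to a resonance of the CRDM:

- All realizations transmit well within a distance of order $L^{-1}$.
- Almost every realization transmits well at all energies up to the distance $u/\sqrt{\Gamma L\ln L}$.
- The transmission peak, averaged locally over energy, has width of order $(\Gamma L)^{-1/2}$.

The second of these is the band, and its edges obey the Gumbel law of Theorem 1. The proof also identifies what ends it. At a rare detuning the random lattice imitates a Bragg mirror, and the transmission falls with the profile (23).

These results make precise, and partly correct, the picture of Ref. [3]. The bandwidth does decrease with concentration, in proportion to $\sqrt{(1-c)/[c(2-c)]}$. This factor vanishes as $c\to1$, with $L\to\infty$ taken first, because the dimers of a long run reflect in phase. For the parameters of that paper ($\lambda=1$, $\lambda'=1.5$, $c=0.2$, $E_r=3.7626$), Eq. (4) gives $\Gamma\approx3.5\times10^{-4}$. With $15\,000$ sites, $(\Gamma L)^{-1/2}\approx0.44$, which accounts for the wide peak reported there.

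Only Eqs. (2) and (3) entered the proofs. The results therefore hold for the tight-binding model with dimers of energy $\epsilon_b$ among single host sites of energy $\epsilon_a$, with hopping $V$ and $0<|\epsilon_a-\epsilon_b|<2|V|$. We have not treated resonances at a host band edge or general polymer models, and we give no rate of convergence in Theorem 1(b). For long dimer superlattices of the kind studied in Ref. [17], Eqs. (4)–(7) give the asymptotic distribution of the dip-free passband in terms of the barrier strengths and the concentration.
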